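# Cooperative entropy barriers in the finite-dimensional backgammon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the relaxation time of Ritort's backgammon model with short-range moves, in every dimension, up to a power of the inverse temperature $\beta$. The mean-field time is $e^\beta/\beta^2$, and $\beta e^\beta$ has been proposed for the chain. We prove that on the lattice the total energy relaxes in a time $\exp[\beta+(1+o(1))\sqrt{(\beta/2)\ln\beta}\,]$, uniformly in the size of a large system. The excess over the Arrhenius law is an entropy barrier, crossed by rare clusters of about $\sqrt{\beta/(8\ln\beta)}$ occupied sites. The energy of a single site decorrelates much earlier, at a time $e^\beta\beta^{O(1)}$.

---

A system can relax slowly because the paths that lower its energy are hard to find. Ritort [1] isolated this mechanism in what is now called the backgammon model. His simulations showed hysteresis, aging and a relaxation time that could be fitted by a Vogel-Fulcher law. The model is of mean-field type. He argued that entropy barriers should depend little on the range of the interaction, and suggested adding spatial structure.

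The mean-field dynamics has since been solved by Franz and Ritort [2], by Godrèche, Bouchaud and Mézard [3], and in greatest detail by Godrèche and Luck [4]. The relaxation time is in fact of Arrhenius form, $\tau\simeq e^\beta/\beta^2$. Much less is known in finite dimension. The closest work is that of Crisanti, Ritort, Rocco and Sellitto [5], who studied the chain by simulations and a scaling argument and estimated $\tau\sim\beta e^\beta$. We know of no derivation of the relaxation time on any lattice.

Here we obtain this time, with proofs, for every dimension and every finite hopping range. The activation energy is the mean-field one, as Ritort's argument suggests. There is, however, an additional entropy barrier which has no mean-field counterpart. It multiplies the relaxation time by a factor larger than any power of $\beta$, so that the estimate of [5] fails at low temperature.

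***The model.*** Take $N$ distinguishable particles on the $N=L^d$ sites of a periodic lattice, with $d\ge1$. Two sites are neighbours when their difference belongs to a fixed symmetric set of $z$ nonzero vectors that includes the unit vectors. With $N_x$ particles at site $x$, the energy is the number of occupied sites,

$$K=\sum_x(1-e_x),\qquad e_x=\delta_{N_x,0}. \tag{1}$$

The Hamiltonian of [1] is $2K-2N$, so our $\beta$ is $2/T$ there. At rate one each particle picks a neighbouring site at random, and it hops there with probability $\min(1,e^{-\beta\Delta K})$. The occupation numbers form a reversible Markov process.

Let $C(t)$ be the equilibrium connected autocorrelation of $K$, normalized by $C(0)=1$. It is also the normalized linear response of the energy to a temperature step. Let $C_e(t)$ be the same function for $e_x$, which is the observable used in [1]. Both decrease with $t$.

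Let $a_k$ be the number of connected sets of $k$ sites up to translation (lattice animals), and define

$$B_k=\frac{\beta}{8k}+k\ln\beta-\ln a_k,\qquad B=\min_{k\ge1}B_k,\qquad \tau_*=e^{\beta+B}. \tag{2}$$

One has $1\le a_k\le a_{k+1}\le zk\,a_k$ and $a_k\le(ez)^k$. Moreover $a_k^{1/k}$ tends to a constant $\kappa$ [6], equal to 1 for the nearest-neighbour chain. The minimum in (2) is therefore reached at $k_*\simeq\sqrt{\beta/(8\ln\beta)}$, and

$$B=\sqrt{(\beta/2)\ln(\beta/\kappa)}+o\big(\sqrt{\beta/\ln\beta}\,\big). \tag{3}$$

Throughout, $\beta$ is large. The letters $c,c'$ denote positive constants that depend only on the lattice and may change from line to line.

**Theorem.** *For all sufficiently large $\beta$, all $L\ge\beta^6$ and all $t>0$,*

$$1-\beta^c\Big(\frac t{\tau_*}+e^{-B}\Big)\le C(t)\le c\beta^{-1/8}+\Big(\frac{\beta^c\tau_*}{t}\Big)^{1/2}, \tag{4}$$

$$1-c\beta^2e^{-\beta}t\le C_e(t)\le c\beta^{-1/2}+\Big(\frac{\beta^ce^\beta}{t}\Big)^{1/2}. \tag{5}$$

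*If also $N\le e^{\sqrt\beta}$, the inverse spectral gap lies between $\beta^{-c}\tau_*$ and $N^c\tau_*$.*

In particular, the times $\tau$ and $\tau_e$ at which $C$ and $C_e$ fall to $1/e$ satisfy

$$\ln\tau=\beta+B+O(\ln\beta),\qquad \ln\tau_e=\beta+O(\ln\beta), \tag{6}$$

uniformly in $L\ge\beta^6$, and hence in the thermodynamic limit.

The following picture explains (2), although the proof does not rely on it. The particles form piles of about $\beta$ particles on a fraction $1/\beta$ of the sites. A pile spills onto an empty neighbour at an energy cost of one, so piles wander on the time scale $e^\beta$. A spilled pile soon retracts to one site, however, and the energy returns to its previous value.

To make a lasting change, a cluster of $k$ adjacent piles needs a mass near $(k+\frac12)\beta$, halfway between the masses suited to $k$ and to $k+1$ sites. The cluster has probability about $a_k\beta^{-k}$. Its mass has variance about $k\beta$, so the required fluctuation has probability about $e^{-\beta/8k}$. The best compromise is $k=k_*$.

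***Statics of the model.*** The fugacity $\Lambda$ solves the saddle point equation of [1],

$$e^\beta=1+(\Lambda-1)e^\Lambda,\qquad \Lambda=\beta-\ln\beta+o(1).$$

Declare each site *active* independently with probability $1/\Lambda$. Give each active site a Poisson number of particles with mean $\Lambda$, and leave the other sites empty. We use a subscript 0 for this product measure.

The weight of $N_x=j$ is proportional to $e^{\beta\delta_{j,0}}\Lambda^j/j!$. Conditioning on a total mass $N$ therefore gives the Gibbs measure $\langle\cdot\rangle$. Under the product measure $N_x$ has mean 1 and variance $\Lambda$, and $P_0(N_x=1)=e^{-\Lambda}$. Given the occupation numbers, empty sites are active independently with probability $e^{-\beta}$.

For a set $V$, let $M_V$, $K_V$ and $J_V$ be its mass, its number of occupied sites and its number of active sites. We omit $V$ for the whole lattice. We need three estimates that are uniform in $\beta$.

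*(a) Comparison of ensembles.* The characteristic function of $N_x$ is $\chi=1-(1-\phi)/\Lambda$, where $\phi=\exp[\Lambda(e^{i\theta}-1)]$. It satisfies

$$|\chi|^2\le1-2\Lambda^{-1}(1-\Lambda^{-1})(1-\mathrm{Re}\,\phi).$$

For $|\theta|\le1/\Lambda$ we have $1-\mathrm{Re}\,\phi\ge c'\Lambda^2\theta^2$. For $1/\Lambda\le|\theta|\le\pi$ we have $1-|\phi|\ge c'/\Lambda$. Thus, for $n\ge\beta^5$ and $r=0,2$,

$$\int_{-\pi}^{\pi}|\theta|^r|\chi|^n\,d\theta\le c\,(n\Lambda)^{-(r+1)/2}. \tag{7}$$

In particular, no value of the mass of $n$ sites has probability above $c/\sqrt{n\Lambda}$.

Conversely, there are at least $\sqrt N/\Lambda$ integers $j$ with $|j\Lambda-N|\le\sqrt N$. For each of them, Stirling's formula gives $P_0(J=j)\ge c'\sqrt{\Lambda/N}$ and $P_0(M=N\,|\,J=j)\ge c'/\sqrt N$. Hence $P_0(M=N)\ge c'/\sqrt{N\Lambda}$.

On a set $V$ the Gibbs measure has density $P_0(M_{V^c}=N-M_V)/P_0(M=N)$ with respect to the product measure. It follows that

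$$\langle g\rangle\le c\,\langle g\rangle_0\quad\text{if }g\ge0\text{ depends on at most }N/2\text{ sites}. \tag{8}$$

If each of four functions $g_i$ depends on at most $N/2$ sites, then (8) gives

$$\mathrm{Var}\sum_i g_i\le c\sum_i\mathrm{Var}_0\,g_i. \tag{9}$$

*(b) Energy fluctuations.* For every $j$ we have $P_0(J=j)\le c\sqrt{\Lambda/N}$ and $P_0(M=N\,|\,J=j)\le N^{-1/2}$. In the Gibbs measure, no value of $J$ then has probability above $c\Lambda/\sqrt N$, so $\mathrm{Var}\,J\ge c'N/\Lambda^2$. Conditioning on the occupation numbers gives $\mathrm{Var}\,J\le\mathrm{Var}\,K+Ne^{-\beta}$.

For a single site, (8) gives $\langle1-e_x\rangle\le c/\beta$. It also gives $1=\langle N_x\rangle^2\le\langle1-e_x\rangle\langle N_x^2\rangle\le c\beta\langle1-e_x\rangle$. Therefore

$$\mathrm{Var}\,K\ge c'N/\beta^2,\qquad \mathrm{Var}\,e_x\ge c'/\beta. \tag{10}$$

*(c) Energy at given mass.* Let $V$ have $n$ sites, with $\beta^5\le n\le e^{\sqrt\beta}$. Call $V$ *good* if $|M_V-n|\le n/\beta$. By Chebyshev's inequality, this fails with $P_0$-probability at most $\beta^{-2}$. Put $h_V=\langle K_V|M_V\rangle_0$ if $V$ is good, and $h_V=K_V$ otherwise. We claim that

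$$\langle(h_V-M_V/\Lambda)^2\rangle_0\le c\,n\beta^{-9/4}. \tag{11}$$

We may replace $K_V$ by $J_V$, since $\langle(J_V-K_V)^2\rangle_0\le n^3e^{-\beta}$. Set $Y=\Lambda J_V-M_V$. Given $J_V$, the variable $-Y$ is a centred Poisson variable, so $\langle Y^4\rangle_0\le cn^2$. An event of probability $\eta$ thus contributes at most $cn\sqrt\eta$ to $\langle Y^2\rangle_0$. This handles the case where $V$ is not good.

It remains to bound $\langle\,\langle Y|M_V\rangle_0^2\,\rangle_0=\sum_mq_m^2/p_m$, where $p_m=P_0(M_V=m)$ and $q_m=\langle Y\delta_{M_V,m}\rangle_0$. The Fourier transform of $q_m$ is $n\chi^{n-1}(1-e^{i\theta})\phi$. Parseval's identity and (7) give $\sum q_m^2\le cn^2(n\Lambda)^{-3/2}$.

The values of $m$ with $p_m\ge\delta/\sqrt{n\Lambda}$ therefore contribute at most $cn/(\delta\Lambda)$. The remaining values have total probability at most $c\delta^{2/3}$, as one sees by applying Chebyshev's inequality at $\delta^{-1/3}$ standard deviations. They contribute at most $cn\delta^{1/3}$. Taking $\delta=\Lambda^{-3/4}$ and dividing by $\Lambda^2$ proves (11).

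***Dynamics of the model.*** Let $\sigma$ list the positions of the particles, with Gibbs weight $\mu(\sigma)\propto e^{-\beta K(\sigma)}$. The Dirichlet form is

$$\mathcal E(f)=\frac1z\sum_{\{\sigma,\sigma'\}}\min[\mu(\sigma),\mu(\sigma')]\,[f(\sigma)-f(\sigma')]^2,$$

where the sum runs over pairs that differ by one hop. Write $f_t$ for the expectation of $f$ at time $t$, as a function of the initial state. The spectral theorem gives

$$\langle f(f-f_t)\rangle\le\min[t\,\mathcal E(f),\mathrm{Var}f],\qquad \mathcal E(f_t)\le\mathrm{Var}(f)/t. \tag{12}$$

The quantity $\mathcal E(e_x)$ is the rate at which $x$ is emptied, namely $P(N_x=1)\le ce^{-\Lambda}$. With (10) and (12), this proves the lower bound in (5).

For the lower bound in (4) we construct an almost conserved quantity close to $K$. A *cluster* is a connected component of the occupied sites. Let $b=\lceil\beta\rceil$. If a cluster $\mathcal C$ has at most $b$ sites, let $r(\mathcal C)$ be the smaller of $b$ and the integer nearest to $M_{\mathcal C}/\Lambda$. For larger clusters let $r(\mathcal C)=0$. Define

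$$F=\sum_{\mathcal C}r(\mathcal C).$$

Call a set $A$ *unbalanced* if $|M_A-\Lambda|A||\ge\Lambda/2-1$. For neighbours $x,y$, let $R_{xy}$ be the event that there is a set $A$ of occupied sites, with $A\cup\{x,y\}$ connected, such that either $|A|=b$, or $1\le|A|\le b$ and $A$ is unbalanced.

The number of possible sets $A$ of size $k-1$ is at most $4\sum_{i=k-1}^{k+1}ia_i\le ck^2a_k$. Occupied sites are active, so Bernstein's inequality for the Poisson law shows that a given such set is occupied and unbalanced with probability at most

$$2\Lambda^{1-k}\exp\Big[-\frac{(\Lambda/2-1)^2}{2k\Lambda}\Big]\le3\Lambda^{1-k}e^{-\Lambda/8k}.$$

The alternative $|A|=b$ obeys a bound of the same form with $k=b+1$, since $\Lambda/8k\le1$ there. For $k\le b+1$, replacing $\Lambda$ by $\beta$ costs only a power of $\beta$. Hence

$$P_0(R_{xy})\le\beta^c\sum_{k\le b+1}e^{-B_k}\le\beta^{c}e^{-B}. \tag{13}$$

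We now bound $\mathcal E(F)$. If the hopping particle is alone neither before nor after its hop, then no cluster changes its shape or its mass, and $F$ is unchanged. Every other hop can be oriented so that the particle is initially alone, say at $x$, and moves to $y$.

Let $O$ be the set of sites occupied by the other particles, and let $U$ be the component of $O\cup\{x,y\}$ that contains $x$. Only clusters inside $U$ can change. There are at most $z$ of them before the hop and at most $z$ after it, so $|\Delta F|\le zb$.

If each of these clusters has $r(\mathcal C)=|\mathcal C\cap O|$, then $\Delta F=0$, because both sums equal $|U\cap O|$. Otherwise take a cluster for which the equality fails, and put $A=\mathcal C\cap O$. The set $A\cup\{x,y\}$ is connected, and $M_{\mathcal C}$ equals $M_A$ or $M_A+1$. So either $|A|\ge b$, or $A$ is nonempty and unbalanced.

In both cases $R_{xy}$ is realized by a set that avoids $x$. Under the product measure that event is independent of $N_x$. By (8) and (13),

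$$\mathcal E(F)\le cN(zb)^2e^{-\Lambda}P_0(R_{xy})\le N\beta^c/\tau_*. \tag{14}$$

Next, $K-F=\sum_x\psi_x$, where $\psi_x=1-r(\mathcal C)/|\mathcal C|$ if $x$ lies in the cluster $\mathcal C$, and $\psi_x=0$ if $x$ is empty. This variable is bounded by $b$, depends only on sites within $b$ steps of $x$, and vanishes outside $R_{xy}$. Cutting the lattice into four slabs and using (9) and (13) gives $\mathrm{Var}(K-F)\le N\beta^ce^{-B}$.

The first quadratic form in (12) is nonnegative, so

$$1-C(t)\le2\,\frac{t\,\mathcal E(F)+\mathrm{Var}(K-F)}{\mathrm{Var}\,K}.$$

With (10) and (14), this proves the lower bound in (4). Since $C(t)\le e^{-t\cdot\mathrm{gap}}$, it also proves the lower bound on the inverse gap.

The same argument shows that large clusters are necessary. Suppose the hops just considered are forbidden, in both directions, whenever $|U|>k_0$, where $k_0\le k_*$. Detailed balance still holds, and only the terms $k\le k_0$ of (13) enter (14). Then

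$$\tau\ge\beta^{-c}\exp\Big(\beta+\min_{k\le k_0}B_k\Big).$$

A fixed $k_0$ raises the activation energy to at least $1+1/(8k_0)$. Even $k_0=(1-\epsilon)k_*$ multiplies $\tau$ by at least $\exp[(\epsilon^2/2-o(1))B]$.

***The relaxation time in a box.*** We now show that no other bottleneck is slower. We use canonical paths [7] and a decomposition into energy levels, as in [8].

Let $V$ be a rectangular box with $n\le e^{\sqrt\beta}$ sites and all sides at least $\beta^5$. Suppose it holds $M$ particles, with $|M-n|\le n/\beta$. In this section $\mu$, $K$ and $\mathcal E$ refer to the closed box, and $X\lesssim Y$ means $X\le n^cY$.

Let $f$ be a function of the occupation numbers. Write $w_K$ for the probability of level $K$, and $\bar f_K$ for the mean of $f$ on that level. We shall prove

$$\mu[(f-\bar f_K)^2]\lesssim e^\beta\,\mathcal E(f), \tag{15}$$

$$\mathrm{Var}_\mu f\lesssim\tau_*\,\mathcal E(f). \tag{16}$$

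Applied to the whole lattice without its periodic bonds, (16) is the upper bound on the inverse gap.

*(a) Paths.* Consider a family of paths $\sigma\to\sigma'$, each of length $\lesssim1$, in which every hop is used $\lesssim1$ times. Suppose the energy along each path never exceeds $K(\sigma)+u$. The Cauchy-Schwarz inequality gives

$$\sum_{\rm paths}\mu(\sigma)[f(\sigma)-f(\sigma')]^2\lesssim e^{u\beta}\,\mathcal E(f), \tag{17}$$

and only the hops actually used need be kept on the right.

This applies with $u=1$ to carrying one particle to any other site. Indeed, a hop together with the two end sites determines the path.

It also applies with $u=1$ to exchanging the contents of two given neighbouring sites, if the particles are moved one at a time in the order of their labels. The label of the moving particle tells which particles have already moved, so each hop determines the path.

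*(b) Fixed occupied set.* Condition on the set $S$ of occupied sites, and let $\sigma^{iy}$ be $\sigma$ with particle $i$ moved to $y$. Then

$$\mathrm{Var}(f|S)\le\frac1{2|S|}\,\mu\Big[\sum_{i\text{ not alone}}\ \sum_{y\in S}[f(\sigma^{iy})-f(\sigma)]^2\,\Big|\,S\Big]. \tag{18}$$

This is the known gap bound for a mean-field zero-range process with uniformly increasing rates [9]. We recall its proof by coupling.

Let a site with $j$ particles emit to a uniformly chosen site of $S$ at rate $v(j)$, where $v(1)=0$ and $v(j)=j$ for $j\ge2$. This process is reversible for the conditioned measure, and the right side of (18) is its Dirichlet form.

Couple two configurations $\xi+\delta_x$ and $\xi+\delta_y$ by moving their common part $\xi$ together. Each extra particle jumps at a rate $v(j+1)-v(j)\ge1$. We may therefore let the two jump to a common site at rate one. Lipschitz constants then contract at least as fast as $e^{-t}$. Applied to an eigenfunction, this shows that the gap is at least one, which is (18).

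*(c) Fixed energy.* The measure $\mu$ is invariant under all permutations of the sites. Each permutation is a product of at most $n^2$ exchanges of neighbours. If $\Pi f$ is the average of $f$ over these permutations, step (a) gives $\mu[(f-\Pi f)^2]\lesssim e^\beta\mathcal E(f)$.

Since $\mu(\Pi f|S)=\bar f_K$, we have

$$\mu[(f-\bar f_K)^2]\le\mu[\mathrm{Var}(f|S)]+\mu[(f-\Pi f)^2].$$

The first term is $\lesssim e^\beta\mathcal E(f)$ by (18) and step (a). This proves (15).

*(d) Channels between levels.* Let $W(m,k)$ be the number of ways to put $m$ labelled particles on $k$ sites with no site empty. Then

$$w_K\propto\frac{n!}{(n-K)!}\,\frac{W(M,K)}{K!}\,e^{-\beta K}.$$

The Stirling numbers $W(M,K)/K!$ are log-concave in $K$ [10], so $w_K$ is unimodal. Comparing each $\bar f_K$ with its value at the mode gives

$$\mathrm{Var}_\mu\bar f_K\le n^2\sum_K\min(w_K,w_{K+1})\,(\bar f_{K+1}-\bar f_K)^2. \tag{19}$$

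Fix $K$. A *channel* $\gamma$ consists of:

- a connected set $G$ of $k+1$ sites, with one marked site $x$;
- a set of $m\ge k+1$ particles assigned to $G$;
- positions outside $G$ for the other particles, occupying $K-k$ sites.

Among the configurations compatible with these data, let $\Gamma^+_\gamma$ contain those with all of $G$ occupied. Let $\Gamma^-_\gamma$ contain those in which $x$ is the only empty site of $G$. These sets lie in levels $K+1$ and $K$, and

$$\frac{\mu(\Gamma_\gamma^+)}{\mu(\Gamma_\gamma^-)}=e^{-\beta}\,\frac{W(m,k+1)}{W(m,k)}. \tag{20}$$

Let $f^\pm$ be the mean of $f$ on $\Gamma^\pm_\gamma$. Let $\mathcal E_\gamma$ be the part of $\mathcal E(f)$ that comes from hops within $\Gamma^+_\gamma\cup\Gamma^-_\gamma$.

A particle that is not alone can travel through $G$ without leaving $\Gamma_\gamma^+$. Thus (18), applied to $G$, and (17) with $u=0$ give

$$\mu[(f-f^+)^2;\Gamma^+_\gamma]\lesssim\mathcal E_\gamma.$$

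For $\sigma\in\Gamma^-_\gamma$, take the particle of lowest label in $G$ that is not alone, and carry it through $G$ to $x$. Call the result $T\sigma\in\Gamma^+_\gamma$. The map $T$ is at most $k$-to-one, and $\mu(T\sigma)=e^{-\beta}\mu(\sigma)$. Using (17) with $u=1$,

$$\mu(\Gamma^-_\gamma)(f^--f^+)^2\le2\sum_{\sigma\in\Gamma^-_\gamma}\mu(\sigma)[f(\sigma)-f(T\sigma)]^2+2ke^\beta\mu[(f-f^+)^2;\Gamma_\gamma^+]\lesssim e^\beta\mathcal E_\gamma.$$

Passing from $\bar f_K$ to $\bar f_{K+1}$ through $f^-$ and $f^+$ now yields

$$\min_\pm\mu(\Gamma^\pm_\gamma)\,(\bar f_{K+1}-\bar f_K)^2\lesssim\mu[(f-\bar f_K)^2;\Gamma^-_\gamma]+\mu[(f-\bar f_{K+1})^2;\Gamma^+_\gamma]+e^\beta\mathcal E_\gamma.$$

Take a family of channels with common $k$ and $m$, such that each configuration belongs to at most $n$ of them. Put $\Theta^\pm=\sum_\gamma\mu(\Gamma_\gamma^\pm)$. The ratio (20) is the same for every channel in the family. Summing and using (15) therefore gives

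$$\min(\Theta^-,\Theta^+)\,(\bar f_{K+1}-\bar f_K)^2\lesssim e^\beta\mathcal E(f).$$

By (15) and (19), inequality (16) follows if for every $K$ we can find a family with

$$\min(\Theta^-,\Theta^+)\gtrsim e^{-B}\min(w_K,w_{K+1}). \tag{21}$$

*(e) Choice of the channels.* Let $\lambda=M/K$. For $\lambda\le\beta/4$ and for $\lambda\ge2\beta$ we use a single bond $G=\{x,y\}$, with all outside configurations. The ratio (20) is then $e^{-\beta}(2^m-2)$.

Suppose $\lambda\le\beta/4$. In level $K+1$, both sites are occupied with probability at least $n^{-2}$. Their mean total mass is then below $\beta/2$. By Markov's inequality, some $m\le\beta$ has $\Theta^+\gtrsim w_{K+1}$. For this $m$ we have $\Theta^-\ge\Theta^+$.

Suppose $\lambda\ge2\beta$. In level $K$, some site is empty and some site holds at least $\lambda$ particles. By symmetry these sites are $x$ and $y$ with probability at least $n^{-2}$. So some $m\ge2\beta$ has $\Theta^-\gtrsim w_K$, and for this $m$ we have $\Theta^+\ge\Theta^-$. Thus (21) holds in both cases.

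There remains the range $\beta/4<\lambda<2\beta$, where $K$ is of order $n/\beta\ge\beta^4$. Take $k=k_*$. Let $G$ run over one translate of each of the $a_{k+1}\ge a_k$ animals of size $k+1$, each with one marked site. Allow all outside configurations that leave the neighbours of $G$ empty. A configuration and the site $x$ then determine the channel, because $G$ is the cluster of $x$ once $x$ is counted as occupied. So the overlap condition holds.

Let $j=0$ refer to $\Gamma^-$ and $j=1$ to $\Gamma^+$. In level $K+j$ the occupied set is uniformly distributed. We require $k+j$ given sites to be occupied and $s\le ck$ given sites to be empty. This has probability at least

$$\Big(\frac{K-k}{n}\Big)^{k+j}\Big(1-\frac{K+s}{n}\Big)^{s}\gtrsim\lambda^{-k},$$

because $k^2/K$, $s/\beta$ and $k|M/n-1|$ all tend to zero.

We take $m$ between $k\lambda-1$ and $(k+1)\lambda+1$. For $u/v\ge\beta/8$ and $v\le n$, a union bound over empty sites gives

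$$v^u\ge W(u,v)\ge v^u(1-ve^{-u/v})\ge v^u/2. \tag{22}$$

Given the occupied set, the probability that $G$ has mass $m$ is therefore at least a quarter of the binomial probability $\binom Mmp^m(1-p)^{M-m}$, where $p=(k+j)/(K+j)$.

This binomial probability is at least $e^{-MD}/(M+1)$, where $D$ is the relative entropy of $m/M$ with respect to $p$. As a function of $a=m/M$, the entropy $D$ has second derivative $1/[a(1-a)]$. Also $|Mp-(k+j)\lambda|\le1$. Taylor's formula gives

$$MD\le\frac{(|m-(k+j)\lambda|+1)^2}{2(k\lambda-1)(1-ck/K)}\le\frac{(m-(k+j)\lambda)^2}{2k\lambda}+c.$$

Summing over $G$, we obtain

$$\Theta^{\mp}\gtrsim w_{K+j}\,a_k\lambda^{-k}\exp\Big[-\frac{(m-(k+j)\lambda)^2}{2k\lambda}\Big]. \tag{23}$$

Put $m_0=\beta/\ln(1+1/k)$, which is at most $(k+\frac12)\beta$. By (20) and (22), the ratio $\Theta^+/\Theta^-$ is within a factor 2 of $(1+1/k)^{m-m_0}$. Recall that $\beta/8k^2\simeq\ln\beta$. There are three cases.

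1. If $(k+1)\lambda\le m_0$, take $m=\lfloor(k+1)\lambda\rfloor$. Then $\Theta^-\ge\Theta^+/2$. Since $\lambda\le\beta$, (23) gives $\Theta^+\gtrsim w_{K+1}a_k\beta^{-k}$.

2. If $k\lambda\ge m_0$, take $m=\lceil k\lambda\rceil$. Then $\Theta^+\ge\Theta^-/2$. Also $\Theta^-\gtrsim w_Ka_k(2\beta)^{-k}\ge w_Ke^{-B}$, because $k\ln2\le\beta/8k$.

3. Otherwise take $m=\lfloor m_0\rfloor$, so that $\Theta^+$ and $\Theta^-$ agree within a factor 4. For one value of $j$ we have $|m-(k+j)\lambda|\le\lambda/2+1$. The exponential in (23) is then at least $c'e^{-\lambda/8k}$. Here $\lambda\le\beta(1+1/2k)$, so $\lambda^{-k}\ge\beta^{-k}/2$ and $\lambda/8k\le\beta/8k+\ln\beta$.

Each case gives (21), and (16) is proved.

***The relaxation time of large systems.*** The gap vanishes as $L\to\infty$ because mass is conserved, so (16) cannot be applied directly. We instead remove from each observable its projection on the local masses, as in proofs of the Boltzmann-Gibbs principle [11].

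Suppose an observable is written as $X=g+h$, where $\langle g\rangle=0$, $\langle gX\rangle=\langle g^2\rangle$, and

$$\langle gf\rangle^2\le t_0\,\langle g^2\rangle\,\mathcal E(f)\quad\text{for all }f. \tag{24}$$

Then $\langle g^2\rangle\le\mathrm{Var}X$. Taking $f=X_t$ and using (12) gives

$$\frac{\mathrm{Cov}(X,X_t)}{\mathrm{Var}X}\le\Big(\frac{t_0}t\Big)^{1/2}+\Big(\frac{\mathrm{Var}\,h}{\mathrm{Var}X}\Big)^{1/2}. \tag{25}$$

Partition the lattice into boxes with sides between $\lceil\beta^5\rceil$ and $2\lceil\beta^5\rceil$. Given the occupation numbers outside a box, its interior has the closed-box Gibbs measure. In a good box, (15) and (16) hold with $n^c$ replaced by a power of $\beta$.

For $X=K$, take $h=\sum_Vh_V$ and $g=\sum_Vg_V$, where $g_V=K_V-h_V$. Each $g_V$ vanishes unless $V$ is good, and has mean zero given the outside of $V$. The $g_V$ are therefore orthogonal, and $\langle gK\rangle=\langle g^2\rangle$. By the Cauchy-Schwarz inequality and (16),

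$$\langle gf\rangle^2\le\langle g^2\rangle\sum_V\big\langle\mathbf 1_{V\ \rm good}\,\mathrm{Var}(f\,|\,\text{outside of }V)\big\rangle\le\beta^c\tau_*\,\langle g^2\rangle\,\mathcal E(f).$$

The sum $\sum_VM_V$ is constant. Splitting the boxes into four groups and using (9) and (11) thus gives $\mathrm{Var}\,h\le cN\beta^{-9/4}$. With (10) and (25), this proves the upper bound in (4).

For $X=1-e_x$, let $V$ be the box containing $x$, with $n$ sites, and take $g=\mathbf 1_{V\ \rm good}(X-K_V/n)$. By symmetry, $g$ has mean zero given $K_V$ and the outside of $V$. Hence $\langle gX\rangle=\langle g^2\rangle$, and (15) gives (24) with $t_0=\beta^ce^\beta$. By (8),

$$\langle h^2\rangle\le c\big[\langle K_V^2\rangle_0/n^2+P_0(V\text{ not good})\big]\le c\beta^{-2}.$$

With (10) and (25), this proves the upper bound in (5) and completes the proof of the theorem. ∎

To sum up, entropy barriers persist in the short-range backgammon model, but their height depends on the range of the moves. For every fixed range the relaxation of the energy follows neither a Vogel-Fulcher law nor an Arrhenius law with a power prefactor. It requires cooperative regions that grow on cooling, as in the picture of Adam and Gibbs [12], and their size follows here from the microscopic rule. The total energy lags behind the local structure by a factor $e^{B}\beta^{O(1)}$, which the site correlation function of [1] does not detect.

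The results are asymptotic. The size $k_*$ is still of order one at $\beta\approx10$, so they do not conflict with the simulations of [5]. We have not determined the powers of $\beta$ in the prefactors, and we have not treated aging after a deep quench.
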